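\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\bd}{\partial}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\hi}{C(\bd \G)\rtimes \G}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Swi}{\'Swi\k{a}tkowski}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Boundaries with the fixed point property]{Boundaries of hyperbolic groups with the fixed point property}
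\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic groups $\G$ such that every continuous self-map of the Gromov boundary $\bd\G$ has a fixed point. They are fundamental groups of closed aspherical manifolds, and they exist in every odd dimension at least $7$. Consequently, the symmetry condition in Emerson's Poincar\'e duality theorem for $\hi$ can fail. This settles a question left open by Emerson and by Emerson--Nica. The main ingredient is a homology sphere $M$, in each even dimension at least $6$, such that no connected sum of copies of $M$ maps to $M$ with negative degree.
\end{abstract}

\maketitle

\section{Introduction}
The guiding example for the action of a non-elementary hyperbolic group $\G$ on its boundary $\bd\G$ comes from a closed, negatively curved Riemannian manifold. There the boundary is a sphere, and the crossed product $\hi$ plays the role of the unit sphere bundle. A good deal of this picture holds in general. Emerson and Meyer \cite{EM} found a Gysin sequence for the K-theory of $\hi$. Emerson and Nica \cite{EN} represented the boundary extension of $\hi$ by finitely summable Fredholm modules. For torsion-free $\G$, Emerson \cite{Eme} proved that a fundamental class built from the boundary extension induces Poincar\'e duality. This last proof uses one more feature of the sphere, namely a substitute for the antipodal map. It assumes the \emph{symmetry condition}: some continuous self-map of $\bd\G$ moves every point.

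Spheres, Cantor sets and Menger compacta have such maps. Whether all boundaries of hyperbolic groups have them is left open in \cite[\S1]{Eme}, and again in \cite[\S5.1]{EN}. The nearest examples, as pointed out in \cite{EN}, are those of Kapovich and Kleiner \cite{KK}, where every \emph{homeomorphism} of the boundary has a fixed point. The Kapovich--Kleiner boundaries have very few homeomorphisms. No such scarcity is available for continuous maps: the boundary of a one-ended hyperbolic group is a Peano continuum, so it maps onto an interval, and an interval maps onto it.

In this paper we show that the symmetry condition can fail. It fails even for groups whose boundary is, cohomologically, a sphere. Recall that a space has the \emph{fixed point property} if each of its continuous self-maps has a fixed point.

\begin{thm}\label{main}
Let $n\geq 6$ be even. Then there is a closed, oriented, aspherical PL manifold of dimension $n+1$ whose fundamental group $\G$ is hyperbolic, and such that:
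\begin{itemize}
\item[i)] $\bd\G$ has the fixed point property, and so do all its finite Cartesian powers;
\item[ii)] $\bd\G$ has the integral \v{C}ech cohomology of $S^n$, and no continuous self-map of $\bd\G$ has negative degree.
\end{itemize}
Furthermore, $\G$ acts freely and geometrically on a $\mathrm{CAT}(-1)$ space.
\end{thm}

The boundary is a quasi-isometry invariant, so the symmetry condition cannot be restored by passing to a finite-index subgroup of $\G$. Theorem~\ref{main} is proved in Section~\ref{sec: groups}.

Let us describe the boundaries in question. They are trees of manifolds $\X(M)$ in the sense of Jakobsche \cite{Jak}, that is, inverse limits of larger and larger connected sums of a closed oriented manifold $M$. Boundaries assembled from homology spheres go back to Davis and Januszkiewicz \cite{DJ}, and \Swi{} \cite{Swi} showed that $\X(M)$ is the boundary of a hyperbolic group whenever the PL manifold $M$ bounds. If $M$ is an even-dimensional homology sphere, then a self-map of $\X(M)$ without fixed points must have degree $-1$, just as on the standard sphere. Such a map gives a map of degree $-1$ from a connected sum of copies of $M$ to $M$. Our second result, which is where the work lies, provides homology spheres for which this is impossible.

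\begin{thm}\label{positive spheres}
Let $n\geq 6$ be even. Then there is a smooth, oriented, integral homology $n$-sphere $M$ such that every continuous map $M\#\cdots\#M\to M$, for any number of summands, has non-negative degree.
\end{thm}

Manifolds with no self-map of degree $-1$ are called strongly chiral; see M\"ullner \cite{Mul}. Theorem~\ref{positive spheres} asks for more. The cohomology ring of a homology sphere gives no restriction on degrees, and restrictions given by congruences are lost when many summands are allowed. We use instead a characteristic number of flat $SU(p,q)$-bundles. By theorems of Borel \cite{Bor} and of Hausmann--Vogel \cite{HV}, an arithmetic lattice in $SU(p,q)$ gives a flat bundle over a homology sphere for which this number is positive. By Margulis superrigidity, its sign can only be changed by exchanging $p$ and $q$, or by complex conjugation. We prevent the former by taking $p\neq q$, and the latter by amalgamating the lattice with the Mathieu group $M_{24}$. Theorem~\ref{positive spheres} is proved in Section~\ref{sec: spheres}.

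The absence of symmetry at infinity is also visible in the universal cover:

\begin{cor}\label{cover}
In every odd dimension at least $7$, there is a closed aspherical manifold with hyperbolic fundamental group whose universal cover has no proper self-map of negative degree. In particular, every homeomorphism of the universal cover preserves orientation.
\end{cor}

Our results concern the hypothesis of Emerson's theorem. We neither prove nor disprove that his fundamental class induces a duality for the groups in Theorem~\ref{main}. We also do not obtain examples among aspherical manifolds of dimension $5$, or of even dimension.


\section{Fixed points on trees of homology spheres}\label{sec: trees}
In this section, we reduce the fixed point property for a tree of homology spheres to a question about homomorphisms of groups. Manifolds are closed, connected and oriented unless stated otherwise, and connected sums respect orientations. A homology sphere is a manifold with the integral homology of a sphere. Maps between spaces are continuous.

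\subsection{Preliminaries on trees of manifolds} Our references are Jakobsche \cite{Jak} and \Swi{} \cite[\S1]{Swi}. Let $M$ be an $n$-manifold. The \emph{tree of manifolds} $\X(M)$ is the limit of an inverse sequence
\[M=X_1\longleftarrow X_2\longleftarrow X_3\longleftarrow\cdots\]
in which $X_{i+1}$ is obtained from $X_i$ by replacing finitely many disjoint collared discs with punctured copies of $M$. The bonding map sends each punctured copy to the disc it replaces, and it is a homeomorphism elsewhere. The discs are required to become small and dense, and then the limit depends only on $M$. We only need the following two features:
\begin{itemize}
\item[$\bullet$] each $X_i$ is a connected sum of copies of $M$;
\item[$\bullet$] the bonding maps $p_{ij}:X_j\to X_i$, for $j\geq i$, have degree $1$.
\end{itemize}
In particular the bonding maps are onto, hence so are the projections $p_i:\X(M)\to X_i$.

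We also use a standard approximation fact. Let $Z$ be the limit of an inverse sequence of compact metric spaces $Z_j$, with surjective projections $p_j:Z\to Z_j$. Then every map from $Z$ to a closed manifold is a uniform limit of maps of the form $v\circ p_j$. Indeed, embed the target as a neighborhood retract in a Euclidean space, approximate the coordinate functions by the Stone--Weierstrass theorem, and retract.

\subsection{Positive manifolds}
\begin{defn}
A manifold $M$ is \emph{positive} if every map from a connected sum of copies of $M$ to $M$ has non-negative degree.
\end{defn}

\begin{rem}
The complex projective plane is positive, because the intersection forms of its connected sums are positive definite. On the other hand, a lens space $L$ is never positive, even when it is strongly chiral. A connected sum of $k$ copies of $L$ maps to $L$ with degree $k$, and the degree can be changed by any multiple of $|\pi_1L|$.
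\end{rem}

A homomorphism $\phi:\pi_1M\to\Delta$ determines a homotopy class of maps $M\to B\Delta$. We write $\phi_*[M]\in H_n(\Delta;\Z)$ for the image of the fundamental class.

\begin{lem}\label{criterion}
Let $M$ be a manifold of dimension $n\geq 3$, let $\Delta$ be a group, and let $\alpha\in H^n(\Delta;\Q)$. Assume that $\langle\alpha,\phi_*[M]\rangle\geq 0$ for every homomorphism $\phi:\pi_1M\to\Delta$, with strict inequality for some homomorphism $\phi_0$. Then $M$ is positive.
\end{lem}

\begin{proof}
Let $M'$ be a connected sum of $k$ copies of $M$, and let $v:M'\to M$ be a map. The pinch map from $M'$ to the wedge of $k$ copies of $M$ is an isomorphism on fundamental groups, and it sends $[M']$ to the sum of the $k$ fundamental classes. Let $\phi_1,\dots,\phi_k:\pi_1M\to\Delta$ be the restrictions of $\phi_0\circ v_*$ to the free factors of $\pi_1M'$. As $B\Delta$ is aspherical, the composition $M'\to M\to B\Delta$ factors through the pinch map up to homotopy. Therefore
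\[(\deg v)\,\big\langle\alpha,(\phi_0)_*[M]\big\rangle=\sum_{i=1}^k\big\langle\alpha,(\phi_i)_*[M]\big\rangle\geq 0.\qedhere\]
\end{proof}

\subsection{Fixed points} Let $M$ be a homology $n$-sphere. Then each $X_i$ is a homology sphere, and the bonding maps are isomorphisms in cohomology. By continuity, $\X(M)$ has the integral \v{C}ech cohomology of $S^n$. So each self-map of $\X(M)$ has a degree.

\begin{prop}\label{fpp}
Let $M$ be a positive homology sphere of even dimension $n$. Then every self-map of $\X(M)$ has non-negative degree, and $\X(M)^m$ has the fixed point property for every $m\geq 1$.
\end{prop}

\begin{proof}
Note first that every map $X_j\to X_i$ has non-negative degree, as we see by composing with $p_{1i}:X_i\to M$. If $f$ is a self-map of $\X(M)$, then $p_1 f$ is homotopic to $vp_j$ for some map $v:X_j\to X_1$. Thus $\deg f=\deg v\geq 0$.

For the second claim, we run Lefschetz's coincidence argument at a finite stage. The power $\X(M)^m$ is the inverse limit of the manifolds $X_i^m$, and we keep the notations $p_i$ and $p_{ij}$ for the product maps. Assume that $f$ is a self-map of $\X(M)^m$ with no fixed point. The closed sets $\{\xi: p_if(\xi)=p_i(\xi)\}$ decrease with $i$, and their intersection is empty. By compactness, one of them is empty. For this $i$, the distance between $p_if(\xi)$ and $p_i(\xi)$ is bounded away from $0$. Approximating $p_if$ closely enough by a map $vp_j$, and using the surjectivity of $p_j$, we obtain $j\geq i$ and $v:X_j^m\to X_i^m$ such that
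\[(v,p_{ij}):X_j^m\to X_i^m\times X_i^m\]
misses the diagonal.

On both $X_i^m$ and $X_j^m$, let $x_1,\dots,x_m$ denote the degree-$n$ classes pulled back from the orientation classes of the factors. They form a basis of $H^n$, they commute since $n$ is even, and they square to zero. We have
\[p_{ij}^*\,x_a=x_a,\qquad v^*x_a=\sum_b d_{ab}\,x_b.\]
Here $d_{ab}$ is the degree of the map $X_j\to X_i$ obtained by including the $b$-th factor, applying $v$, and projecting to the $a$-th factor. Hence $d_{ab}\geq 0$.

As $X_i$ is an even-dimensional homology sphere, the Poincar\'e dual of the diagonal in $X_i^m\times X_i^m$ is $\prod_a(x_a\times 1+1\times x_a)$. This class vanishes on the complement of the diagonal, so its pull-back along $(v,p_{ij})$ is zero:
\[\prod_{a=1}^m\Big(x_a+\sum_b d_{ab}\,x_b\Big)=0.\]
But the coefficient of the generator $x_1\cdots x_m$ on the left-hand side is at least $1$. This is a contradiction.
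\end{proof}


\section{Cohomology and rigidity for a unitary lattice}\label{sec: lattice}
Our goal is now to find a homology sphere to which Lemma~\ref{criterion} applies. This section contains the arithmetic input. In \S\ref{the lattice} we define a lattice $\Lambda$. In \S\ref{chern} we find a cohomology class of $\Lambda$ which is detected by a homology sphere, and in \S\ref{endo} we describe the endomorphisms of $\Lambda$. From here on, $n\geq 6$ is a fixed even integer.

\subsection{The lattice}\label{the lattice} Let $E=\Q(\sqrt{-7})\subset\C$, with ring of integers $\mathcal{O}$, and put $\zeta=e^{2\pi i/7}$. The simple group $S=PSL_2(\F_7)$ has a faithful representation on $E^3$, Klein's representation, in which an element $c$ of order $7$ has eigenvalues $\zeta,\zeta^2,\zeta^4$; see \cite[\S1]{Elk}. In $S$, the element $c$ is conjugate to $c^2$ and to $c^4$. Since $S$ is finite, it preserves an $\mathcal{O}$-lattice $L\subset E^3$ and a positive definite Hermitian form on $E^3$.

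Let $g\geq 2$, and put $N=2g+3$. Adding $g$ hyperbolic planes to $E^3$, we get a Hermitian form $h$ on $E^N$ of signature $(g+3,g)$. Its special unitary group is a simply connected, absolutely almost simple algebraic group over $\Q$. Its rational and real ranks are both $g$, and its group of real points is
\[G\simeq SU(g+3,g)\subset GL_N(\C).\]
The stabilizer of $L\oplus\mathcal{O}^{2g}$ in $G$ is an arithmetic lattice containing $S$. We define $\Lambda$ to be the normal closure of $S$ in this lattice.

By Margulis' normal subgroup theorem, $\Lambda$ has finite index, so it is an arithmetic lattice as well. It is perfect, being generated by perfect subgroups. It contains no scalar matrix other than $1$, because $N$ is odd and the only roots of unity in $E$ are $\pm1$. We use the following standard facts, for which we refer to Margulis \cite{Mar} and to Morris \cite[Ch.4, 13, 16, 17]{Mor}.
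\begin{itemize}
\item[$\bullet$] $\Lambda$ is finitely presented, it has property (T), and all its proper quotients are finite.
\item[$\bullet$] (Superrigidity) Every finite-dimensional complex representation of $\Lambda$ agrees, on a finite-index subgroup, with a continuous representation of $G$.
\item[$\bullet$] (Borel density) In a continuous finite-dimensional representation of $G$, a vector or a subspace which is invariant under a finite-index subgroup of $\Lambda$ is invariant under $G$.
\end{itemize}

\subsection{A Chern class}\label{chern} The group $G$ deformation retracts onto $S(U(g+3)\times U(g))$. Projecting to the first factor, we get a map
\begin{align}\label{classifying}
B\Lambda\to BG\to BU(g+3).
\end{align}
It classifies a maximal positive subbundle of the flat Hermitian bundle over $B\Lambda$. Let $\beta\in H^n(\Lambda;\Q)$ be the pull-back of the Chern class $c_{n/2}$.

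Borel's theorem \cite[Thm.7.5, \S9]{Bor} says that $H^*(\Lambda;\R)$ is the algebra of $G$-invariant forms on the symmetric space of $G$, in a range of degrees which tends to infinity with the rank $g$. This algebra is the cohomology of the compact dual, the Grassmannian of $(g+3)$-planes in $\C^N$. In degrees at most $2g$, it is freely generated by the Chern classes of the tautological bundle. By Chern--Weil theory, these correspond up to sign to the Chern classes pulled back along \eqref{classifying}. We can therefore fix $g$ so large that \eqref{classifying} is an isomorphism on rational cohomology in degrees at most $n+1$.

The following theorem relates homology spheres to Quillen's plus construction; see also \cite{Hau}.

\begin{thm}[Hausmann--Vogel \cite{HV}]\label{hv}
Let $\pi$ be a finitely presented perfect group, and let $k\geq 5$. Every element of $\pi_k(B\pi^+)$ has the form $u^+:S^k\simeq\Sigma^+\to B\pi^+$ for some PL homology $k$-sphere $\Sigma$ and some map $u:\Sigma\to B\pi$.
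\end{thm}

\begin{lem}\label{essential}
There are a PL homology $n$-sphere $\Sigma$ and a homomorphism $\rho:\pi_1\Sigma\to\Lambda$ such that $\langle\beta,\rho_*[\Sigma]\rangle>0$.
\end{lem}

\begin{proof}
The map \eqref{classifying} factors through a map of simply connected spaces $B\Lambda^+\to BU(g+3)$, which is again an isomorphism on rational cohomology in degrees at most $n+1$. By the rational Whitehead theorem, it is onto on $\pi_n\otimes\Q$. Now $\pi_n(BU(g+3))\simeq\Z$, since $n$ is even and in the stable range, and $c_{n/2}$ is non-zero on a generator. Hence $\beta$, viewed as a class on $B\Lambda^+$, is positive on some element of $\pi_n(B\Lambda^+)$. Apply Theorem~\ref{hv} to this element.
\end{proof}

\subsection{Endomorphisms}\label{endo} A group is \emph{superperfect} if its first and second integral homology groups vanish. Fundamental groups of homology spheres are superperfect, and so are universal central extensions of perfect groups. For this reason, we need to work with the universal central extension $q:\tL\to\Lambda$.

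\begin{lem}\label{rigidity}
Let $\psi:\tL\to\Lambda$ be a homomorphism with infinite image. Then $\psi(\tL)$ acts irreducibly on $\C^N$, and $\psi=\theta\circ q$ where $\theta:\Lambda\to\Lambda$ has one of the following forms:
\begin{itemize}
\item[i)] $\theta(x)=TxT^{-1}$ for some $T\in G$;
\item[ii)] $\theta(x)=T\bar{x}T^{-1}$ for some $T\in GL_N(\C)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $H=\psi(\tL)$, and assume that $H$ acts reducibly. Let $W$ be a composition factor of $\C^N$, so $\dim W<N$. The central subgroup $\ker q$ acts on $W$ by scalars, hence $\Lambda$ acts on $\End(W)$ by algebra automorphisms. On a finite-index subgroup $\Lambda'$, this action agrees with a continuous representation of $G$. By Borel density, applied to the multiplication tensor of $\End(W)$, the group $G$ acts by algebra automorphisms as well. Differentiating and complexifying, we get a Lie algebra homomorphism $\mathfrak{sl}_N(\C)\to\mathfrak{sl}(W)$. It is zero, since the source is simple and has larger dimension than the target. Thus $q^{-1}(\Lambda')$ acts on $W$ by scalars.

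This applies to each composition factor, so $H$ is virtually solvable. The group $\Lambda$ is not virtually solvable, so $H/\psi(\ker q)$ is a proper quotient of $\Lambda$, hence finite. Then $H$ is a perfect group whose center has finite index. By Schur's theorem $H$ is finite, a contradiction.

Therefore $H$ acts irreducibly. It follows that $\psi(\ker q)$ consists of scalar matrices in $\Lambda$, so it is trivial, and $\psi=\theta\circ q$ for an endomorphism $\theta$ of $\Lambda$. On a finite-index normal subgroup $\Lambda'$, the map $\theta$ agrees with a continuous representation $\sigma:G\to GL_N(\C)$, which is non-trivial because $H$ is infinite. The only non-trivial $N$-dimensional representations of $\mathfrak{sl}_N(\C)$ are the standard one and its dual. On $G$, the dual is isomorphic to the complex conjugate. Hence $\sigma(x)=TxT^{-1}$ or $\sigma(x)=T\bar{x}T^{-1}$, for some $T\in GL_N(\C)$.

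For $x\in\Lambda$ and $y\in\Lambda'$ we have
\[\theta(x)\sigma(y)\theta(x)^{-1}=\sigma(xyx^{-1})=\sigma(x)\sigma(y)\sigma(x)^{-1}.\]
As $\sigma(\Lambda')$ acts irreducibly, $\sigma(x)^{-1}\theta(x)$ is a scalar. These scalars define a character of the perfect group $\Lambda$, so $\theta=\sigma$ on all of $\Lambda$.

It remains to see that, in case i), we may take $T\in G$. The Hermitian form $h(T\cdot,T\cdot)$ is $\Lambda$-invariant, so it equals $th$ for some non-zero real $t$. The forms $h$ and $-h$ have different signatures, hence $t>0$. A scalar multiple of $T$ then lies in $G$.
\end{proof}

In case i) we have $\theta^*\beta=\beta$, because $\beta$ is pulled back from $BG$, and inner automorphisms of $G$ act trivially on the cohomology of $BG$. The next section removes case ii).


\section{Positive homology spheres}\label{sec: spheres}
We now construct the data required by Lemma~\ref{criterion}. We first enlarge $\Lambda$ to a group $\Delta$ whose endomorphisms cannot reverse $\beta$. We then modify the homology sphere $\Sigma$ so that its fundamental group becomes the universal central extension of $\Delta$.

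\subsection{An amalgam} Let $P$ be the Mathieu group $M_{24}$. We need the following facts from \cite{Atlas}:
\begin{itemize}
\item[$\bullet$] $P$ is simple, and all its automorphisms are inner;
\item[$\bullet$] an element of order $7$ in $P$ is conjugate to its $j$-th power exactly when $j\equiv 1,2,4$ modulo $7$;
\item[$\bullet$] $P$ contains $A_8$, hence it contains the affine group $\F_8\rtimes\F_8^\times$.
\end{itemize}
Identify the cyclic subgroup $C=\langle c\rangle$ of $\Lambda$ with the subgroup $\F_8^\times$ of $P$, and put
\[\Delta=\Lambda*_CP.\]
This is a finitely presented perfect group. Its universal central extension $r:\tD\to\Delta$ has finitely generated kernel $H_2(\Delta;\Z)$, so $\tD$ is finitely presented and superperfect. Let $\iota:\tL\to\tD$ be the homomorphism covering the inclusion of $\Lambda$ in $\Delta$. As $C$ and $P$ are finite, the Mayer--Vietoris sequence shows that $\beta$ is the restriction of a unique class $\alpha\in H^n(\Delta;\Q)$.

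\begin{lem}\label{seven}
The following hold.
\begin{itemize}
\item[i)] Two elements of $\Lambda$ which are conjugate in $\Delta$ are conjugate in $\Lambda$.
\item[ii)] In a faithful finite-dimensional complex representation of $P$, every seventh root of unity is an eigenvalue of $c$.
\end{itemize}
\end{lem}

\begin{proof}
i) By the conjugacy theorem for amalgams \cite[Thm.4.6]{MKS}, the two elements are joined by a finite sequence whose intermediate terms lie in $C$, and in which consecutive terms are conjugate in $\Lambda$ or in $P$. If two consecutive terms are conjugate in $P$, then both lie in $\Lambda\cap P=C$, and one is the $j$-th power of the other for some $j\in\{1,2,4\}$. So they are conjugate in $S\subset\Lambda$ as well.

ii) Some non-trivial character of $\F_8$ occurs in the representation. The element $c$ permutes the seven non-trivial characters cyclically, hence also their isotypic components. So the restriction to $C$ contains the regular representation.
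\end{proof}

\begin{prop}\label{no reversal}
For every homomorphism $\phi:\tD\to\Delta$, the class $(\phi\iota)^*\alpha\in H^n(\tL;\Q)$ is either $0$ or $q^*\beta$. For $\phi=r$, it is $q^*\beta$.
\end{prop}

\begin{proof}
The last claim is clear. Put $\psi=\phi\iota$. If $\psi$ has finite image then $\psi^*\alpha=0$, so assume that the image is infinite.

As a perfect central extension of a group with property (T), the group $\tL$ has property (T) \cite[Thm.1.7.11]{BHV}. Hence $\psi(\tL)$ fixes a vertex of the Bass--Serre tree of $\Delta$ \cite[\S2.3]{BHV}. The stabilizer of this vertex is infinite, so it is a conjugate of $\Lambda$. Composing $\phi$ with an inner automorphism of $\Delta$ does not change $\phi^*\alpha$, and we may thus assume that $\psi(\tL)\subseteq\Lambda$. Then $\psi=\theta\circ q$, with $\theta$ as in Lemma~\ref{rigidity}. It suffices to show that $\theta$ is of type i).

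Edge stabilizers are finite, so $\psi(\tL)$ fixes only one vertex. Its centralizer in $\Delta$ therefore lies in $\Lambda$, and it is trivial because $\psi(\tL)$ acts irreducibly on $\C^N$. In particular, $\phi$ kills the central subgroup $\ker r$. So $\phi$ descends to an endomorphism $\Theta$ of $\Delta$, which extends $\theta$.

Consider the element $\Theta(c)=\theta(c)\in\Lambda$. Its eigenvalues different from $1$ are
\begin{align}\label{eigenvalues}
\zeta,\zeta^2,\zeta^4\quad\text{if $\theta$ is of type i)},\qquad\qquad \zeta^3,\zeta^5,\zeta^6\quad\text{if $\theta$ is of type ii)}.
\end{align}
In particular $\Theta(c)\neq 1$, so $\Theta$ is injective on the simple group $P$. The finite group $\Theta(P)$ is conjugate into one of the two factors: there is $w\in\Delta$ such that $w\Theta(P)w^{-1}$ lies in $\Lambda$ or in $P$.

Suppose that it lies in $\Lambda$. Then we have a faithful representation of $P$ on $\C^N$, in which $c$ acts as $w\theta(c)w^{-1}$. By Lemma~\ref{seven}~i), this matrix has the same eigenvalues as $\theta(c)$. Now \eqref{eigenvalues} contradicts Lemma~\ref{seven}~ii).

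So $x\mapsto w\Theta(x)w^{-1}$ is an automorphism of $P$, necessarily inner. It follows that $\theta(c)$ is conjugate to $c$ in $\Delta$, hence in $\Lambda$. By \eqref{eigenvalues}, $\theta$ is of type i).
\end{proof}

\subsection{Prescribing the fundamental group} Kervaire \cite{Ker} showed that every finitely presented superperfect group is the fundamental group of a homology $n$-sphere. He also showed that a PL homology $n$-sphere is smoothable, and that it bounds a compact contractible PL manifold. (Recall that $n\geq 6$.) The next lemma is a relative form of his construction, which keeps track of the fundamental class.

\begin{lem}\label{surgery}
Let $\Sigma$ be a smooth homology $n$-sphere, let $\pi$ be a finitely presented superperfect group, and let $\tau:\pi_1\Sigma\to\pi$ be a homomorphism. Then there are a smooth homology $n$-sphere $M$ and an isomorphism $\kappa:\pi_1M\to\pi$ such that $\kappa_*[M]=\tau_*[\Sigma]$.
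\end{lem}

\begin{proof}
The manifold $\Sigma$ is spin. Attach orientable $1$-handles to the top of $\Sigma\times[0,1]$, one for each generator of $\pi$, and extend $\tau$ to a surjection from the new fundamental group onto $\pi$. The kernel is normally generated by finitely many elements. Kill them by $2$-handles, framed so that the spin structure extends. We obtain a spin cobordism $W$ from $\Sigma$ to a manifold $\Sigma'$, with $\pi_1W=\pi$, and such that the inclusion of $\Sigma$ induces $\tau$.

The homology $H_*(W,\Sigma)$ is computed by a finite free chain complex concentrated in degrees $1$ and $2$. We have $H_1(W,\Sigma)=H_1(W)=0$, and $H_2(W,\Sigma)=H_2(W)$ is free of finite rank. Since $H_2(\pi)=0$, Hopf's theorem says that $\pi_2W\to H_2(W)$ is onto. The map $\pi_2\Sigma'\to\pi_2W$ is onto as well, because $W$ is built from $\Sigma'$ with handles of index at least $n-1$. By general position, a basis of $H_2(W)$ is represented by disjoint embedded $2$-spheres in $\Sigma'$. Their normal bundles are trivial, as $\Sigma'$ is spin and $n-2\geq 3$.

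Attach $3$-handles along these spheres. The result is a cobordism $W'$ from $\Sigma$ to a manifold $M$, with $\pi_1W'=\pi$ and $H_*(W',\Sigma)=0$. By duality $H_*(W',M)=0$, so $M$ is a homology sphere. Seen from $M$, the handles of $W'$ have index at least $n-2\geq 3$. Hence the inclusion of $M$ induces an isomorphism $\kappa:\pi_1M\to\pi$. Finally, orient $M$ so that $[M]=[\Sigma]$ in $H_n(W')$, and push this equality forward along $W'\to B\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive spheres}]
Let $\Sigma$ and $\rho$ be as in Lemma~\ref{essential}, and give $\Sigma$ a smooth structure. Central extensions of the superperfect group $\pi_1\Sigma$ split, so $\rho$ lifts to $\tilde\rho:\pi_1\Sigma\to\tL$. The class $z=\tilde\rho_*[\Sigma]\in H_n(\tL;\Z)$ satisfies
\[a:=\langle q^*\beta,z\rangle>0.\]
Apply Lemma~\ref{surgery} to $\iota\tilde\rho:\pi_1\Sigma\to\tD$. We get a smooth homology $n$-sphere $M$ with fundamental group $\tD$, whose fundamental class maps to $\iota_*z\in H_n(\tD;\Z)$. By Proposition~\ref{no reversal}, every homomorphism $\phi:\tD\to\Delta$ satisfies
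\[\langle\alpha,\phi_*[M]\rangle=\langle(\phi\iota)^*\alpha,z\rangle\in\{0,a\},\]
and the value $a$ is taken for $\phi=r$. By Lemma~\ref{criterion}, $M$ is positive.
\end{proof}


\section{The hyperbolic groups}\label{sec: groups}
Theorem~\ref{positive spheres} and Proposition~\ref{fpp} give a tree of manifolds with the fixed point property. In this section, we realize it as a boundary.

\subsection{Hyperbolization} Let $M$ be a PL $n$-manifold, other than the sphere, which bounds a compact oriented PL manifold. Cone off the boundary of the latter, and apply the strict hyperbolization of Charney and Davis \cite{CD}. The outcome is described by the following result; see \cite[Thm.1, Main Theorem, \S3, \S5]{Swi}.

\begin{thm}[\Swi]\label{realization}
There is a finite, connected, oriented, piecewise hyperbolic pseudomanifold $Y$ of dimension $n+1$ with the following properties.
\begin{itemize}
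\item[i)] $Y$ is a PL manifold away from a non-empty finite set of vertices. The link of each of these singular vertices is $M$, as an oriented PL manifold.
\item[ii)] The universal cover $\widetilde{Y}$ is $\mathrm{CAT}(-1)$, and its boundary is homeomorphic to $\X(M)$.
\item[iii)] As the manifolds $X_i$ defining $\X(M)$, one can take metric spheres about a singular vertex of $\widetilde{Y}$, with radii tending to infinity, and with bonding maps homotopic to the geodesic projections.
\end{itemize}
\end{thm}

It matters here that all singular links carry the same orientation. By contrast, a Coxeter group whose nerve is a PL triangulation of $M$ has boundary $\X(M\#\overline{M})$, where $\overline{M}$ is $M$ with the opposite orientation \cite[Thm.2]{Swi}. The manifold $M\#\overline{M}$ is never positive.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the homology sphere given by Theorem~\ref{positive spheres}. It bounds a compact contractible PL manifold $D$, so Theorem~\ref{realization} applies. Put $\G=\pi_1Y$. Then $\G$ acts freely and geometrically on the $\mathrm{CAT}(-1)$ space $\widetilde{Y}$. Hence $\G$ is torsion-free and hyperbolic, with $\bd\G\simeq\X(M)$. Properties i) and ii) follow from Proposition~\ref{fpp}.

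Each singular vertex of $Y$ has a neighborhood which is a cone over $M$. Replace each of these cones by a copy of $D$. We get a closed oriented PL manifold $Y'$ of dimension $n+1$. Since both $D$ and the cone are contractible, $Y'$ is homotopy equivalent to $Y$. Thus $Y'$ is aspherical, with fundamental group $\G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cover}]
A homotopy equivalence between the compact spaces $Y'$ and $Y$ lifts to a proper homotopy equivalence between their universal covers. So it suffices to consider a proper map $f:\widetilde{Y}\to\widetilde{Y}$. Let $X_i$ be the spheres in Theorem~\ref{realization}~iii), and let $U_i$ be the complement of the open ball bounded by $X_i$. Geodesic projection is a deformation retraction of $U_i$ onto $X_i$. As $\widetilde{Y}$ is contractible, we have
\[H^{n+1}_c(\widetilde{Y};\Z)=\varinjlim H^n(U_i;\Z)=\varinjlim H^n(X_i;\Z)=\Z.\]
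By properness, $f(U_j)\subseteq U_1$ for some $j$. The degree of $f$ is then the degree of the composition
\[X_j\stackrel{f}{\longrightarrow} U_1\longrightarrow X_1=M,\]
which is non-negative because $M$ is positive.
\end{proof}

\subsection{The boundary extension} In \cite{EN}, the criterion for the non-vanishing of the boundary extension class $[\bd_\G]\in\K^1(\hi)$ is deduced from Emerson's duality theorem. The groups in Theorem~\ref{main} do not satisfy the hypothesis of that theorem. They do, however, have $\chi(\G)=0$, being fundamental groups of closed aspherical manifolds of odd dimension. In this case, as noted in \cite[\S5.1]{EN}, the Gysin sequence of \cite{EM} shows that $[\bd_\G]$ pairs non-trivially with $\K_1(\hi)$. So for our groups, too, the finitely summable Fredholm modules of \cite{EN} represent a class of infinite order.


\end{document}
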